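\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\FCD}{\textnormal{\textsc{FCD}}}
\newcommand{\VS}{\textnormal{\textsc{Vector Sum}}}
\newcommand{\MS}{\textnormal{\textsc{Multi-Valued Sat}}}
\newcommand{\AP}{\textnormal{\textsc{Anchored Partition}}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\ce}{\mathsf{e}}
\DeclareMathOperator{\mln}{mln}
\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.92\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}\end{center}}

\title{Tight Exponents for Fair Districting on Trees and Tree-like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

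\begin{document}
\maketitle

\begin{abstract}
In \textsc{Fair Connected Districting}, an $n$-vertex graph whose vertices have $c$ colors must be split into $k$ connected districts, in each of which the most frequent color leads by at most a given margin. Boehmer, Koana, and Niedermeier showed that the problem is W[1]-hard on trees with respect to $c+k$ and solvable in $n^{O(wc)}$ time on graphs of treewidth~$w$. We determine how the exponent depends on these parameters. For feedback vertex number $f\ge 0$, we solve the problem in $O(n^{(f+1)c+2+\varepsilon})$ time and show that $O(n^{(f+1)c-4-\varepsilon})$ time would refute the Strong Exponential Time Hypothesis for CNF formulas of unbounded width. Under the same hypothesis, the exponent is $c\pm O(1)$ on trees and lies between $wc-4$ and $(w+1)c+2$ for treewidth~$w$. We tie the remaining gap to the complexity of finding cliques in $w$-uniform hypergraphs. We also strengthen the hardness on trees to subdivided stars with respect to $c+k$ plus the number of leaves. This answers the open question of Boehmer et al.\ about the max leaf number.
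\end{abstract}

\section{Introduction}
Stoica et al.~\cite{SCDG} proposed to divide voters or school children into districts in which no group is far ahead of all others. Boehmer, Koana, and Niedermeier~\cite{BKN} studied the following version, \textsc{Fair Connected Districting} (\FCD). The agents are the vertices of a graph, the groups are colors from a set $C$, and each of the $k$ districts has to be connected, have a small margin of victory, and obey given size bounds.

Their two central results concern trees and tree-like graphs. On trees, \FCD{} is NP-hard and W[1]-hard with respect to $|C|+k$ \cite[Theorem~2]{BKN}. On graphs of treewidth $w$, it is solvable in $n^{O(w|C|)}$ time \cite[Theorem~3]{BKN}. These results are far apart. The reduction uses $\Theta(t^2)$ colors and districts for a $t\times t$ instance of \textsc{Grid Tiling}, so it only supports an exponent of order $\sqrt{|C|+k}$. It does not tell whether the treewidth and the number of colors have to be multiplied. The same paper gives an $n^{O(\mln^2)}$-time algorithm for the max leaf number $\mln$ and asks whether \FCD{} is fixed-parameter tractable for this parameter.

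We show that the product is necessary, compute the exponent up to an additive constant, and answer the question about $\mln$ in the negative unless $\mathrm{FPT}=\mathrm{W}[2]$.

\subsection{Related Work}
With one color, \FCD{} contains \textsc{Equitable Connected Partition}. That problem is fixed-parameter tractable for $\mln$, but W[1]-hard for pathwidth, feedback vertex number, and $k$ combined~\cite{EFG}, and XALP-complete for treewidth~\cite{BHO}. The proofs in~\cite{BKPS,BHO} start from bin packing, with one vertex per bin and one star per item. Our anchors play the role of these bin vertices. Bringmann, D\"urr, and W\k{e}grzycki~\cite{BDW} proved a tight lower bound for bin packing under the Exponential Time Hypothesis. Combined with~\cite{BKPS}, it gives an exponent of $\Omega(w)$ for one color. We know of no earlier bound for \FCD{} that grows with the product $w|C|$.

Fraser, Lavallee, and Sullivan~\cite{FLS} proved that gerrymandering on subdivided stars is W[2]-hard for the number of districts plus the number of leaves. As in their reduction, the position at which a leg is cut encodes a choice. Their number of candidates grows with the input, whereas our hardness result also holds with $|C|$ in the parameter.

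Several of our tools are borrowed. Testing many equalities by one sum of squares goes back to Behrend's construction, and is related to the reductions in~\cite{ALW,ABHS}. The passage from numbers to vectors by guessing carries is from~\cite{ALW}. Fast convolution is a standard way to speed up dynamic programming on tree decompositions~\cite{RBR}. Bringmann and Slusallek~\cite{BS} related subgraph detection for patterns of treewidth $w$ to $w$-wise matrix products and hypercliques. We find the same relationship for \FCD.

\subsection{Contribution}
Table~\ref{tab} lists our bounds. We state the lower bounds as unconditional inequalities involving two constants. The constant $\delta\le1$ is the exponent per solution vertex of \textsc{Dominating Set}. It equals $1$ under the Strong Exponential Time Hypothesis for formulas of unbounded width (CNF-SETH). The constant $\tau_w\le 1$ is its analogue for cliques in $w$-uniform hypergraphs. The upper bound for treewidth uses the exponent $\eta_w\in[w,w+1]$ of the $w$-wise matrix product. All three are defined in Section~\ref{se:prel}.

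\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Fixed quantities & Upper bound in \cite{BKN} & Upper bound & Lower bound\\
\midrule
trees, $c$ colors & $O(c)$ & $c+2$ & $\delta(c-4)$\\
trees, $k$ districts & $O(k)$ & $k$ (brute force) & $\delta(k-1)$\\
feedback vertex number $f$, $c$ colors & $O((f+1)c)$ & $(f+1)c+2$ & $\delta((f+1)c-4)$\\
treewidth $w\ge2$, $c$ colors & $O(wc)$ & $\eta_wc+2$ & $\delta(wc-4)$ and\\
&&& $\tau_w((w+1)c-4)$\\
max leaf number & $O(\mln^2)$ & $O(\mln)$ & $\delta(\mln-1)$\\
\bottomrule
\end{tabular}
\caption{Bounds on the exponent of $n$ for \FCD. Without size constraints, they hold with $\max(1,c-1)$ in place of $c$.}
\label{tab}
\end{table}

Under CNF-SETH, the bounds for the feedback vertex number differ by $6$, for every $f$ and every $c$ (Theorem~\ref{th:fvn}). For treewidth, they differ by a factor of at most $1+1/w$ and an additive constant. If the standard reduction of hyperclique detection to matrix products is optimal, then these bounds also differ by at most $6$ (Theorem~\ref{th:tw} and Corollary~\ref{co:tw}). Theorem~\ref{th:star} shows that the W[1]-hardness on trees persists when the number of leaves is added to the parameter.

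\paragraph{Organization}
Section~\ref{se:prel} fixes notation, and Section~\ref{se:basic} prepares the problems from which we reduce. Section~\ref{se:stars} treats subdivided stars and the max leaf number. Section~\ref{se:trees} treats the feedback vertex number and the treewidth.

\section{Preliminaries}\label{se:prel}
We write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. Functions on vertices are extended to vertex sets by summation.

\paragraph{\textsc{Fair Connected Districting}.}
Let $\chi_j(S)$ be the number of vertices of color $j$ in $S$. The set $S$ is \emph{$\ell$-fair} if the largest of these numbers exceeds the second largest by at most $\ell$. If there is only one color, then $S$ is $\ell$-fair if $|S|\le\ell$. In particular, for at least two colors, $0$-fair means that the maximum is attained twice.

\decprob{Fair Connected Districting (FCD)}{An $n$-vertex graph $G=(V,E)$ colored with a set $C$ of colors, and integers $k\geq 1$, $\ell\ge0$, and $s_{\max}\ge s_{\min}\ge1$.}{Can $V$ be partitioned into $k$ connected $\ell$-fair sets with sizes in $[s_{\min},s_{\max}]$?}

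We consider two variants: the general problem, and the problem \emph{without size constraints}, where $s_{\min}=1$ and $s_{\max}=n$. Throughout, $c=|C|$ and
\[
d=\begin{cases}c&\text{for the general problem,}\\ \max(1,c-1)&\text{without size constraints.}\end{cases}
\]

\paragraph{Graph Parameters.}
The max leaf number of a connected graph is the largest number of leaves in a spanning tree. The feedback vertex number is the least number of vertices whose deletion leaves a forest. A graph has treewidth at most $w$ if and only if it can be dismantled by repeatedly choosing a vertex with at most $w$ neighbors, making these neighbors a clique, and deleting the vertex. As in~\cite{BKN}, a feedback vertex set or a dismantling order is assumed to be given. A \emph{subdivided star} consists of paths, called \emph{legs}, that are attached to a common center. Its max leaf number is its number of legs, if there are at least two.

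\paragraph{Exponents and Hypotheses.}
The \emph{exponent} of a graph problem is the infimum of all $\gamma\ge1$ for which it can be solved in $O(n^\gamma)$ time on $n$ vertices. Let $\delta(K)$ be the exponent of finding a dominating set of size at most $K$. Let $\tau_r(K)$ be the exponent of finding a $K$-vertex clique in an $r$-uniform hypergraph. We put
\[
\delta=\limsup_{K\to\infty}\delta(K)/K,\qquad \tau_r=\limsup_{K\to\infty}\tau_r(K)/K .
\]
CNF-SETH asserts that for no $\varepsilon>0$ can the satisfiability of CNF formulas with $\nu$ variables and $\mu$ clauses of arbitrary width be decided in $2^{(1-\varepsilon)\nu}\mu^{O(1)}$ time. P\u{a}tra\c{s}cu and Williams~\cite{PW} showed that it implies $\delta(K)\ge K$ for all $K\ge3$, and hence $\delta=1$.

The \emph{$w$-wise matrix product} of arrays $A_1,\dots,A_w$ indexed by $[M]^w$ is the array
\[
(x_1,\dots,x_w)\longmapsto\sum_{y\in[M]}\ \prod_{i\in[w]}A_i(y,x_1,\dots,x_{i-1},x_{i+1},\dots,x_w).
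\]
Let $\eta_w$ be the infimum of all $\eta$ for which it can be computed in $O(M^\eta)$ time on integer entries with $O(\log M)$ bits. Then $w\le\eta_w\le w+1$, and $\eta_2$ is at most the matrix multiplication exponent~$\omega$. Splitting a clique into $w+1$ equal parts, as Ne\v{s}et\v{r}il and Poljak~\cite{NP} did for graphs, gives $\tau_w\le\eta_w/(w+1)$. Equality follows from the clique hypothesis $\tau_2=\omega/3$ if $w=2$, and from the hyperclique hypothesis $\tau_w=1$ if $w\geq3$ (see~\cite{BS}).

In \emph{$K$-SUM}, we are given $K$ lists of $N$ integers of absolute value at most $N^K$, and ask for one integer from each list such that their sum is zero.

\section{Basic Results on Vector Sums}\label{se:basic}
All our reductions pass through the following problem.

\decprob{Vector Sum}{$q$ lists, each of at most $m$ vectors from $[-B,B]^D$, where $B\geq1$.}{Can one select one vector from each list such that their sum is zero?}

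The \emph{support} of a list is the set of coordinates in which one of its vectors is nonzero. In the \emph{inequality version}, the sum only has to be nonpositive in every coordinate. \VS{} reduces to it by appending to each vector the negated sum of its entries. We use the following fact several times.

\begin{observation}\label{ob:digits}
Let $b_0,\dots,b_g$ be positive integers, each dividing the next. Let $z_0,\dots,z_g$ be integers with $|z_i|<b_{i+1}/b_i$ for all $i<g$. If $\sum_i z_ib_i=0$, then all $z_i$ are zero.
\end{observation}
\begin{proof}
If $i<g$ is the least index with $z_i\neq0$, then $b_{i+1}$ divides $z_ib_i$, which is impossible. So $z_0=\dots=z_{g-1}=0$, and then also $z_g=0$.
\end{proof}

An instance of \MS{} has $K$ variables $x_1,\dots,x_K$ with domain $[N]$ and $\mu\ge2$ clauses. A clause is a tuple $(A_1,\dots,A_K)$ of subsets of $[N]$, not all empty. It is satisfied if $x_i\in A_i$ for some $i$, and its \emph{width} is the number of nonempty $A_i$. The question is whether all clauses can be satisfied at once. Below, the constant in $\mu^{O(1)}$ may depend on $K$ and on other fixed parameters, but never on $N$.

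\begin{lemma}\label{le:rate}
Let $K\geq 1$ and $\gamma\ge1$. If \MS{} with $K$ variables can be solved in $N^\gamma\mu^{O(1)}$ time, then $\delta\le\gamma/K$. If this holds for instances whose clauses have width at most $r$, then $\tau_r\le\gamma/K$.
\end{lemma}
\begin{proof}
Suppose that we have to fill $K'$ positions with vertices of an $n$-vertex graph or hypergraph. Split the positions into $K$ groups of size at most $\lceil K'/K\rceil$, and let the $i$th variable describe the vertices placed in the $i$th group. Thus $N=n^{\lceil K'/K\rceil}$.

For dominating sets, add for each vertex the clause that some group dominates it. For cliques, consider each set of $r$ positions and each assignment of vertices to them that does not give an edge. Add the clause that one of these positions holds a different vertex. It has width at most $r$. We get $n$ or $O(n^r)$ clauses, respectively. The running time is $O(n^{\gamma\lceil K'/K\rceil+O(1)})$, where the additive constant does not depend on $K'$. Divide the exponent by $K'$ and let $K'\to\infty$.
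\end{proof}

The next lemma spreads the $K\log N$ bits of an assignment over $D$ coordinates with little loss.

\begin{lemma}\label{le:encode}
For fixed $K$ and $D$, \MS{} reduces in polynomial time to \VS{} with $D$ coordinates, $q=K+\mu$, $m\le N\mu^{O(1)}$, and $B\le N^{K/D+3}\mu^{O(1)}$. The degree of the polynomial does not depend on $K$. If all clauses have width at most $r$, then all supports have size at most $r$.
\end{lemma}
\begin{proof}
Let $g=\lceil K/D\rceil$ and $\beta=(\mu+1)(\mu N+1)$. Assign to each variable $x_i$ a coordinate $j(i)\in[D]$ and a place $\pi(i)\in[0,g-1]$ such that the pairs $(j(i),\pi(i))$ are distinct. For $a\in[N]$, let $z(i,a)$ be the vector that is zero except for the entry
\[
\beta^{\pi(i)}\bigl(1+(\mu+1)a\bigr)+\beta^ga^2
\]
in coordinate $j(i)$. The list of a clause $(A_1,\dots,A_K)$ contains $z(i,a)$ for all $i\in[K]$ and $a\in A_i$. The list of the variable $x_i$ contains $-t\cdot z(i,a)$ for all $t\in[0,\mu]$ and $a\in[N]$. All entries have absolute value at most $2\mu N^2\beta^g$, and $\beta\le4\mu^2N$. This gives the stated bounds.

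Given a satisfying assignment, let each clause select $z(i,x_i)$ for one $i$ with $x_i\in A_i$. Let each variable select $-t_i\,z(i,x_i)$, where $t_i$ counts the clauses that used $i$. The sum is zero.

Conversely, take a selection with sum zero. Let $x_i$ select $-t_i\,z(i,a_i)$, and let $X_i$ be the multiset of all $a$ such that a clause selects $z(i,a)$. We have $\bigl||X_i|-t_i\bigr|\le\mu$ and $|\sum_{a\in X_i}a-t_ia_i|\le\mu N$. Apply Observation~\ref{ob:digits} in each coordinate, with the place values $1,\mu+1,\beta,(\mu+1)\beta,\dots,\beta^g$. It gives $|X_i|=t_i$ and $\sum_{a\in X_i}a=t_ia_i$ for all $i$, and also $\sum_i(\sum_{a\in X_i}a^2-t_ia_i^2)=0$. Hence
\[
\sum_i\sum_{a\in X_i}(a-a_i)^2=\sum_i\Bigl(\sum_{a\in X_i}a^2-t_ia_i^2\Bigr)=0 .
\]
So every element of $X_i$ equals $a_i$, and setting $x_i=a_i$ satisfies all clauses.
\end{proof}

\section{\textsc{FCD} on Subdivided Stars and Beyond}\label{se:stars}

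\subsection{Hardness on Subdivided Stars}
We reduce from the inequality version of \VS. Each list becomes a leg that has to be cut exactly once, and the position of the cut selects a vector. In the district of the center, two colors are always tied. The other colors stay below them precisely if the sum is nonpositive.

\paragraph{Construction.}
By repeating vectors, assume that list $i$ is $v_{i,1},\dots,v_{i,m}$, and put $v_{i,0}=0$. The colors are $\ca,\cb,\ce$ and $\mathsf 1,\dots,\mathsf D$. We describe a leg by the word of its colors, read from its leaf towards the center, and write $\ca^W$ for $W$ repetitions of $\ca$. Let $M=D+1$ and $W=2MB$. For $i\in[q]$ and $t\in[m]$, let $\Delta=v_{i,t}-v_{i,t-1}$ and define the \emph{segment}
\[
S_{i,t}=\ca^W\,\cb^W\,\mathsf 1^{W+M\Delta_1}\cdots\mathsf D^{W+M\Delta_D}\,\ce^W,
\]
except that the final $\ce^W$ is omitted if $t=1$. Let $Z$ be $D+1$ plus the total length of all segments. The center has color $\cb$, and the legs are
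\[
\text{leg }0:\ \ca^Z\,\cb^{Z-1}\,\mathsf 1^{Z-1}\,\mathsf 2^{Z-2}\cdots\mathsf D^{Z-D},\qquad
\text{leg }i\in[q]:\ \ca^Z\,\ce^Z\,S_{i,m}S_{i,m-1}\cdots S_{i,1}.
\]
We set $k=q+1$ and $\ell=0$ and impose no size constraints. Thus
\begin{equation}\label{eq:star}
\mln=k=q+1,\qquad |C|=D+3,\qquad n\le mB\,(2qD)^{O(1)}.
\end{equation}

\paragraph{Proof of Correctness.}
We first determine where a leg can be cut.

\begin{observation}\label{ob:prefix}
No nonempty prefix of leg $0$ is $0$-fair. A nonempty prefix of leg $i\in[q]$ is $0$-fair if and only if the rest of the leg is $S_{i,t}\cdots S_{i,1}$ for some $t\in[m]$.
\end{observation}
\begin{proof}
In every nonempty prefix of leg $0$, color $\ca$ is strictly ahead. In leg $i$, a prefix of length at most $Z$ has only one color. In a longer prefix, $\ca$ occurs at least $Z$ times, and each color other than $\ca$ and $\ce$ occurs fewer than $Z$ times. Moreover, $\ca$ occurs at least as often as $\ce$, with equality exactly at the end of $\ca^Z\ce^Z$ and at the ends of the segments $S_{i,t}$ with $t\ge2$.
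\end{proof}

\begin{lemma}\label{le:star}
The constructed instance is a yes-instance if and only if one can select one vector from each list such that the sum is nonpositive.
\end{lemma}
\begin{proof}
A partition of the tree into $q+1$ connected sets arises by deleting $q$ edges. Call a leg \emph{cut} if one of its edges, possibly the one to the center, is deleted. The district at the leaf of a cut leg is a prefix of it. By Observation~\ref{ob:prefix}, in a solution leg $0$ is not cut, and the center district contains no vertex from the part $\ca^Z\ce^Z$ of a cut leg.

Suppose that $p\ge1$ of the legs $1,\dots,q$ are not cut. Then the center district contains at least $(p+1)Z$ vertices of color $\ca$, fewer than $(p+1)Z$ of color $\ce$, and fewer than $2Z$ of each other color. So it is not $0$-fair. Hence in a solution each leg $i\in[q]$ is cut exactly once, and leaves $S_{i,t_i}\cdots S_{i,1}$ to the center for some $t_i\in[m]$.

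Now consider any choice of $t_1,\dots,t_q\in[m]$. The $q$ outer districts are $0$-fair by Observation~\ref{ob:prefix}. Let $s=\sum_iv_{i,t_i}$ and $Y=Z+W\sum_it_i$. In the center district, $\ca$ and $\cb$ occur $Y$ times each, and $\ce$ occurs fewer than $Y$ times. Color $j\in[D]$ occurs $Y+Ms_j-j$ times. These $D$ numbers differ modulo $M$ from each other and from $Y$. So the center district is $0$-fair if and only if $Ms_j-j<0$ for all $j$, that is, if and only if $s\le0$.
\end{proof}

\begin{theorem}\label{th:star}
The following hold for \FCD{} on subdivided stars with $\mln=k$, even for $\ell=0$ and without size constraints.
\begin{enumerate}
\item[(a)] It is W[1]-hard with respect to $\mln+|C|+k$ and W[2]-hard with respect to $\mln+k$.
\item[(b)] For each fixed $k\ge3$, its exponent is at least $\delta(k-1)$.
\item[(c)] For each fixed number $c$ of colors, its exponent is at least $\delta(c-4)$.
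\item[(d)] An algorithm with running time $F(t)\,n^{o(t)}$, where $t=\mln+|C|+k$, would solve $K$-SUM in $F'(K)\,N^{o(K)}$ time for some function $F'$.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we apply Lemma~\ref{le:star} and \eqref{eq:star}, after passing to the inequality version if necessary.

\emph{(b) and W[2]-hardness.} Take an instance of \MS{} with $K=k-1$ variables. Use one coordinate per clause and one list per variable. The vector for $x_i=a$ has entry $-1$ for the clauses with $a\in A_i$ and entry $0$ elsewhere. Add $1$ to all entries of all vectors in the first list. A selection has nonpositive sum if and only if it satisfies every clause. We get $n\le N\mu^{O(1)}$, so (b) follows from Lemma~\ref{le:rate}. Encoding \textsc{Dominating Set} with one variable per solution vertex makes this a parameterized reduction from a W[2]-hard problem.

\emph{W[1]-hardness.} We reduce from finding a $K$-clique in a graph on $[N]$. Use a coordinate $(i,j)$ for all distinct $i,j\in[K]$. For each $i$, create a list that contains, for each $a\in[N]$, the vector with entry $-a$ in all coordinates $(i,\cdot)$. For all $i<j$, create a list that contains, for each ordered pair $(a,b)$ of adjacent vertices, the vector with $a$ in coordinate $(i,j)$ and $b$ in coordinate $(j,i)$. All other entries are zero. Selections with sum zero correspond to cliques. Both $q$ and $D$ are $O(K^2)$, and $m,B\le N^2$.

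\emph{(c).} Let $D=c-4\ge1$. Lemma~\ref{le:encode} gives instances with $c$ colors and $n\le N^{K/D+4}\mu^{O(1)}$. If these can be solved in $O(n^\gamma)$ time, then $\delta\le\gamma(1/D+O(1/K))$ by Lemma~\ref{le:rate}. Let $K\to\infty$.

\emph{(d).} Replace each integer by the vector of its $K+1$ digits in base $N$, all carrying the sign of the integer. Let $(s_0,\dots,s_K)$ be the sum of $K$ such vectors. The corresponding integers sum to zero if and only if there are integer carries $y_0,\dots,y_{K+1}$ with $y_0=y_{K+1}=0$ and $s_j=Ny_{j+1}-y_j$ for all $j$. Since $|s_j|\le K(N-1)$, such carries satisfy $|y_j|\le K$. Add a list containing $(y_j-Ny_{j+1})_j$ for each of the $(2K+1)^K$ choices of carries. The resulting \FCD{} instance has $t=O(K)$ and at most $K^{O(K)}N^2$ vertices.
\end{proof}

On trees, trying all sets of $k-1$ edges takes $O(n^k)$ time. By (b), this is optimal up to a factor of $n^{1+o(1)}$ if $\delta=1$.

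\subsection{A Faster XP-Algorithm for \texorpdfstring{$\mln$}{mln}}
The bound in Theorem~\ref{th:star}(b) is linear in $\mln$. To match it, we run the algorithm of \cite[Theorem~1]{BKN} with a sharper count: only branches with inner vertices require a guess.

\begin{proposition}
On connected graphs, \FCD{} can be solved in $n^{O(\mln)}$ time.
\end{proposition}
\begin{proof}
\FCD{} is polynomial-time solvable on cycles and on disjoint unions of paths~\cite{BKN}. So assume that $n\geq 2$ and that the set $X$ of vertices of degree other than two is nonempty. Bankevich and Karpov~\cite{BK} proved that $G$ has a spanning tree with at least $(|X|-2)/4+2$ leaves. Hence $|X|\le4\mln$.

Each component of $G-X$ is a path, joined to $X$ by two edges. Consider the multigraph on $X$ with one edge for each such path and for each edge of $G[X]$. A spanning tree of it uses fewer than $|X|$ paths. Attaching every other path by one of its two edges yields a spanning tree of $G$ with a leaf on each of these other paths. So there are at most $5\mln$ paths.

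Guess how the districts partition $X$. For each path, guess the lengths of the two end pieces that join the districts of the adjacent vertices of $X$. These $n^{O(\mln)}$ guesses determine all districts that meet $X$, and we check that they are valid. The remaining districts must partition a disjoint union of paths.
\end{proof}

\section{\textsc{FCD} on Trees and Tree-like Graphs}\label{se:trees}
In this section, $c$ and the graph parameters are fixed. Recall that $d=c$ in general and $d=\max(1,c-1)$ without size constraints.

\subsection{Faster XP-Algorithms}
If $d=c$, let $\varphi(S)=(\chi_1(S),\dots,\chi_c(S))$. Otherwise let $\varphi(S)=(\chi_j(S)-\chi_1(S))_{j\in[2,c]}$. In both cases $\varphi$ is additive, and there is an easily computed set $\mathcal F\subseteq[-n,n]^d$ such that a nonempty set $S$ is $\ell$-fair and has an allowed size if and only if $\varphi(S)\in\mathcal F$. We therefore look for an edge set $F\subseteq E$ such that $(V,F)$ has exactly $k$ components, all with $\varphi$-value in $\mathcal F$.

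A \emph{piece} consists of disjoint vertex sets $I$ (the interior) and $\partial$ (the boundary), and a set $E'$ of edges within $I\cup\partial$ that includes all edges incident to $I$. Its \emph{table} is the set of all triples $(\pi,y,\kappa)$ for which some $F\subseteq E'$ has the following properties.
\begin{itemize}
\item Exactly $\kappa$ components of $(I\cup\partial,F)$ avoid $\partial$, and their $\varphi$-values lie in $\mathcal F$.
\item The other components $Q$ induce the partition $\pi$ of $\partial$, and $y(Q\cap\partial)=\varphi(Q\cap I)$.
\end{itemize}
We start with one piece for each vertex and one for each edge, all with empty interior. There are $O(n)$ of them, and their tables have at most two entries. We use two operations.

\paragraph*{Merging pieces.}
We take the unions of the interiors, the boundaries, and the edge sets. For each choice of one partition per piece, let $\rho$ be the finest partition of the new boundary in which every chosen block lies within one block. Convert each $y$ into a function on $\rho$ by adding up its values inside each block of $\rho$. The new entries are then the sums of one pair $(y,\kappa)$ from each piece. If $\rho$ and the chosen partitions have at most $b$ blocks each, this is a convolution in $bd+1$ dimensions. With the fast Fourier transform, it takes $n^{bd+1+o(1)}$ time.

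\paragraph*{Forgetting a vertex $v$.}
We move $v$ from the boundary to the interior. If $\{v\}$ is a block, we keep the entry only if $y(\{v\})+\varphi(v)\in\mathcal F$, drop the block, and increase $\kappa$ by one. Otherwise we remove $v$ from its block and add $\varphi(v)$ to the value of the block. This takes one pass through the table.

\medskip
To \emph{eliminate} $v$, we merge all pieces whose boundary contains $v$ and then forget $v$. The edge sets of the pieces always partition $E$, the interiors partition the set of eliminated vertices, and no boundary contains an eliminated vertex. Hence both operations compute the tables correctly. After eliminating all vertices, we merge the remaining pieces and accept if the table has an entry with $\kappa=k$. There are $O(n)$ operations in total.

\begin{proposition}\label{pr:fvn}
For feedback vertex number $f\ge0$, \FCD{} can be solved in $n^{(f+1)d+2+o(1)}$ time.
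\end{proposition}
\begin{proof}
Let $X$ be a feedback vertex set of size $f$. Root the trees of $G-X$, eliminate their vertices from the leaves upwards, and eliminate $X$ last. Apart from the initial edge pieces, every boundary has at most one vertex outside $X$. So when we eliminate $v\notin X$, all relevant pieces have their boundary in $X\cup\{v\}$, except for the piece of the edge from $v$ to its parent. We merge the former with $b\le f+1$. The exceptional piece has only two entries, so we merge it in entry by entry and then forget $v$. When we eliminate vertices of $X$, we have $b\le f$.
\end{proof}

\begin{proposition}\label{pr:tw}
For treewidth $w\ge2$ and every $\varepsilon>0$, \FCD{} can be solved in $O(n^{\eta_wd+2+\varepsilon})$ time.
\end{proposition}
\begin{proof}
Eliminate the vertices in a dismantling order. By induction, between eliminations every boundary is a clique of size at most $w$ in the current graph. Let $v$ be the next vertex. If the boundaries containing $v$ have at most $w$ vertices in total, we merge them with $b\le w$. Otherwise their union consists of $v$ and its neighbors $a_1,\dots,a_w$, and each of them misses some $a_i$. With $b\le w$, we merge these pieces into $P_1,\dots,P_w$ such that the boundary of $P_i$ misses $a_i$. If no piece is assigned to $P_i$, it is the trivial piece on $\{v\}$.

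It remains to merge $P_1,\dots,P_w$ and forget $v$. Choices of partitions for which $\rho$ has at most $w$ blocks are handled as before. In the only other choice, all blocks are singletons. Let $L=\Theta(n)$ be a power of two with $L>2n$. All sums of entries lie in $[-n,n]$, so we may compute modulo $L$.

Let $T_i(y_0,y_1,\dots,y_w,\kappa)$ be the indicator function of these entries of $P_i$. Here $y_0$ belongs to $v$ and $y_j$ to $a_j$, and $y_j=0$ if $a_j$ is not in the boundary. Let $g$ be the indicator function of $\{y_0\in[-n,n]^d: y_0+\varphi(v)\in\mathcal F\}$. Up to increasing $\kappa$ by one, the entries we need form the support of
\[
R(y_1,\dots,y_w,\kappa)=\sum_{y_0}g(y_0)\,(T_1*\dots*T_w)(y_0,y_1,\dots,y_w,\kappa).
\]
Taking discrete Fourier transforms modulo $L$ gives
\[
\widehat R(\xi_1,\dots,\xi_w,\theta)=L^{-d}\sum_{\xi_0}\widehat g(-\xi_0)\prod_{i\in[w]}\widehat T_i(\xi_0,\xi_1,\dots,\xi_w,\theta).
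\]
Since $T_i$ vanishes unless $y_i=0$, its transform does not depend on $\xi_i$. After absorbing $\widehat g$ into $\widehat T_1$, the right-hand side is, for each of the $L$ values of $\theta$, a $w$-wise matrix product with $M=L^d$.

The values of $R$ are integers, and they are sums of $n^{O(1)}$ products of boundedly many numbers of size $n^{O(1)}$. So fixed-point numbers with $O(\log n)$ bits suffice, and each complex product splits into $2^w$ integer products. The transforms take $n^{wd+1+o(1)}$ time. As $\eta_w\ge w$, every step takes $O(n^{\eta_wd+1+\varepsilon})$ time.
\end{proof}

\subsection{From Loads to Colors}
For the lower bounds, we need each of several districts to store $d$ numbers of size almost $n$. The following problem isolates what one district can check.

\decprob{Anchored Partition}{A graph $H$ in which each node $x$ has a nonzero integer \emph{mass} $u(x)$ and a \emph{load} $p(x)\in\mathbb Z^d$, with $u(V(H))=p_1(V(H))=0$. The $k$ nodes of negative mass are the \emph{anchors}.}{Can $V(H)$ be partitioned into $k$ connected sets $S$ that are \emph{balanced}, that is, $u(S)=0$, $p_1(S)=0$, and $p_j(S)\le0$ for all $j\in[2,d]$?}

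A nonempty set of mass zero contains an anchor. So in a partition into $k$ such sets, every set contains exactly one anchor.

\begin{lemma}\label{le:colors}
Fix $c$ and one of the two variants of \FCD. Consider an \AP{} instance with $\nu$ nodes, masses in $[-U,U]$, and loads in $[-P,P]^d$, where $P\geq1$. In time near-linear in the input and output, it can be turned into an equivalent instance of that variant with $c$ colors and $O(\nu^3U^2P)$ vertices. The graph arises from $H$ by attaching leaves.
\end{lemma}
\begin{proof}
Let $\lambda_1=(\nu P+1)u+p_1$ and $\lambda_j=p_j$ for $j\ge2$. Then $\lambda_1(S)=0$ if and only if $u(S)=p_1(S)=0$. Let $\Lambda=(\nu P+1)U+P$, which bounds all $|\lambda_j(x)|$. We replace each node $x$ by a star with center $x$ and keep $k$. It suffices to specify how many vertices of each color the star has. In each case below, no solution has a single-vertex district. Hence no star is split, and districts correspond to connected node sets of $H$.

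\emph{Case 1: $c=d+1$.} Let $\ell=0$, $M=c\nu+1$, and $R_0=M(\Lambda+1)$. The colors are $0,\dots,c-1$. The star of $x$ has
\[
R(x)\text{ vertices of color }0,\quad R(x)+M\lambda_1(x)\text{ of color }1,\quad R(x)+M\lambda_j(x)-j\text{ of color }j\geq2,
\]
where $R(x)=R_0$. All these numbers are positive. For a nonempty node set $S$, the count of color $1$ exceeds that of color $0$ by $M\lambda_1(S)$. For color $j\ge2$, the excess is $M\lambda_j(S)-j|S|$. Since $0<j|S|<M$, reduction modulo $M$ shows that only colors $0$ and $1$ can be tied. Therefore
\begin{equation}\label{eq:fair}
S\text{ is $0$-fair}\iff\lambda_1(S)=0\text{ and }\lambda_j(S)\le0\text{ for all }j\in[2,c-1].
\end{equation}
As $c-1=d$, this says that $S$ is balanced.

\emph{Case 2: $c=d\ge2$.} We use the same $\ell$ and the same formulas, but choose $R(x)$ differently, so that the size of a district tests $\lambda_d$. Let $Q=2cR_0$ and $s=Q(U+1)$. Put $\sigma(x)=Qu(x)+M\lambda_d(x)$, increased by $s$ if $x$ is an anchor. Let $R(x)$ be the least integer for which the star has at least $\sigma(x)$ vertices. It then has fewer than $\sigma(x)+c$ vertices. Its size is at most $cR(x)+(c-1)R_0$, and $\sigma(x)\ge Q-R_0$. So $R(x)\ge R_0$, all counts are positive, and \eqref{eq:fair} still holds.

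In a partition into $k$ sets that are $0$-fair, every set $S$ has mass zero and one anchor. Its number of vertices is thus at least $s+M\lambda_d(S)$ and less than $s+M\lambda_d(S)+M$. With $s_{\min}=1$ and $s_{\max}=s+M-1$, its size is allowed if and only if $\lambda_d(S)\le0$.

\emph{Case 3: $c=d=1$.} Let $\ell=s=\nu\Lambda+2$, without size constraints. The star of $x$ has $\lambda_1(x)$ vertices, increased by $s$ if $x$ is an anchor. These numbers are positive and sum to $ks$. So the solutions are the partitions into connected districts with exactly $s$ vertices each. A node set without an anchor has fewer than $s$ vertices, so each district has exactly one anchor. A set $S$ with one anchor has $s$ vertices if and only if $\lambda_1(S)=0$.

In all cases, every star has $O(\nu^2U^2P)$ vertices.
\end{proof}

\subsection{Matching Lower Bounds}
We now reduce \VS{} to \AP. There are $h$ special anchors, the \emph{hubs}, and the coordinates of the vector sum are spread over their $hd$ load entries. Each list gets a further anchor, which is joined by paths to $w$ hubs. The masses force these paths to be cut at corresponding positions, and the common position selects a vector.

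Fix $w\ge2$ and $h\in\{w,w+1\}$, and assume that $D=hd-4\geq 1$. Consider a \VS{} instance with $D$ coordinates and, without loss of generality, $m\ge3$. If $h=w+1$, assume that all supports have size at most $w$.

\paragraph{From Vectors to Matrices.}
Most load entries are only tested by inequalities, so we first make the instance robust against this. In an $h\times d$ matrix, \emph{reserve} the cells $(1,1)$, $(2,1)$, $(1,d)$, and $(2,d)$. Assign the $D$ coordinates to distinct unreserved cells.

For each list, choose a set of exactly $w$ rows, its \emph{scope}, that covers the cells of its support. Since $w\ge h-1$, the scope contains a row $i^*\in\{1,2\}$. Turn each vector of the list into a matrix by writing its entries into their cells and zeros elsewhere. Then adjust cell $(i^*,1)$ and, if $d\geq2$, cell $(i^*,d)$ so that
\begin{equation}\label{eq:cons}
\text{the entries of column $1$ sum to zero, and so do all entries outside column $1$.}
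\end{equation}
Finally, for each $j\in\{1,d\}$ and each integer $e\geq 0$ with $2^e\le qDB$, add a \emph{transfer list}. It has three matrices, with $t$ in cell $(1,j)$, $-t$ in cell $(2,j)$, and zeros elsewhere, for $t\in\{-2^e,0,2^e\}$. Its scope is any set of $w$ rows containing $1$ and $2$. Every matrix satisfies \eqref{eq:cons} and vanishes outside the scope of its list.

Call a selection of one matrix per list \emph{good} if its sum is zero in column $1$ and nonpositive elsewhere.

\begin{lemma}\label{le:matrix}
There is a good selection if and only if the \VS{} instance is a yes-instance.
\end{lemma}
\begin{proof}
By \eqref{eq:cons}, the sum of a good selection is the zero matrix. Its unreserved cells show that the selected vectors sum to zero. Conversely, select the matrices of vectors with sum zero. Their sum vanishes outside the reserved cells. By \eqref{eq:cons}, its cells $(1,j)$ and $(2,j)$ are opposite for $j\in\{1,d\}$. They have absolute value at most $qDB$, so the transfer lists can cancel them.
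\end{proof}

\paragraph{Construction.}
Create a hub for each row that lies in some scope, initially with mass and load zero. By repeating matrices, write each list as $A^0,\dots,A^m$. Let $A^a_i\in\mathbb Z^d$ be the $i$th row of $A^a$. Let $u_t=(m+1)^{t-1}$ for $t\in[w-1]$, and let $u_w=u_1+\dots+u_{w-1}$.

For a list with scope $\{i_1,\dots,i_w\}$, we build the following \emph{gadget}. Add an anchor $z$ of mass $-mu_w$. For each $t\in[w]$, join hub $i_t$ to $z$ by a path with $m$ inner nodes, each of mass $u_t$. The loads are as follows.
\begin{itemize}
\item For $t<w$, the $b$th inner node, counted from the hub, has load $A^b_{i_t}-A^{b-1}_{i_t}$. We add $A^0_{i_t}$ to the load of the hub.
\item For $t=w$, the $b$th inner node has load $A^{m-b}_{i_w}-A^{m-b+1}_{i_w}$. We add $A^m_{i_w}$ to the load of the hub.
\end{itemize}
For $a\in[0,m]$, the gadget is in \emph{state $a$} if hub $i_t$ gets the first $a$ inner nodes of its path for each $t<w$, hub $i_w$ gets the first $m-a$ inner nodes of its path, and $z$ gets the rest. The loads telescope. In state $a$, the gadget contributes exactly $A^a_{i_t}$ to the load of the set containing hub $i_t$, if we include the amount added to the hub itself.

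Column $1$ of $A^a$ sums to zero. Hence the total $p_1$-load of the inner nodes that go to $z$ is the same in all states. Let $p_1(z)$ be its negative. For $j\ge2$, let $p_j(z)=-\sum_x|p_j(x)|$, where $x$ ranges over the inner nodes of the gadget.

For each list, we also add a \emph{mirror gadget}, which is a copy of the gadget with all loads zero. For each $t\in[w]$, we then subtract $mu_t$ from the mass of hub $i_t$. So the anchors are the hubs and the nodes $z$. Call the resulting graph $H$.

\paragraph{Proof of Correctness.}

\begin{lemma}\label{le:hubs}
The construction yields an \AP{} instance. It is a yes-instance if and only if there is a good selection.
\end{lemma}
\begin{proof}
Suppose that in some gadget each hub $i_t$ gets the first $a_t$ inner nodes of its path and $z$ gets the rest. Then the set of $z$ has mass
\[
\sum_{t\in[w]}u_t(m-a_t)-mu_w=\sum_{t<w}(m+1)^{t-1}(m-a_t-a_w).
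\]
By Observation~\ref{ob:digits}, this is zero if and only if $a_t=m-a_w$ for all $t<w$, that is, if and only if the gadget is in one of its states. In that case, the set of $z$ is balanced by the choice of $p(z)$.

Take any selection. If it takes $A^a$ from a list, put the gadget of this list in state $a$ and its mirror in state $m-a$. The two together give exactly $m$ nodes of mass $u_t$ to hub $i_t$. So the set of each hub has mass zero, and its load is the corresponding row of the sum of the selection. With \eqref{eq:cons}, this shows $u(V(H))=p_1(V(H))=0$. If the selection is good, all sets are balanced.

Conversely, in a solution each set is connected and has exactly one anchor. So each path is split into a part that goes to its hub and a part that goes to $z$. By the first paragraph, each gadget is in some state $a$. Select $A^a$ from its list. Mirrors carry no load, so the load of the set of each hub is its row of the sum. These sets are balanced, so the selection is good.
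\end{proof}

\begin{observation}\label{ob:width}
Every graph obtained from $H$ by attaching leaves has feedback vertex number at most $h-1$ and treewidth at most $w$.
\end{observation}
\begin{proof}
Each node $z$ has at most one path to each hub, so deleting all hubs but one leaves a forest. For the treewidth, dismantle the leaves and then the inner nodes. Each has at most $2\le w$ neighbors at its turn. After that, each node $z$ has $w$ neighbors, all of them hubs. Finally, at most $w+1$ hubs remain.
\end{proof}

\begin{lemma}\label{le:lower}
Suppose that \FCD{} with $c$ colors can be solved in $O(n^\gamma)$ time, $\gamma\geq1$, on the graphs from Observation~\ref{ob:width}. If $h=w$, then $\gamma\ge\delta(hd-4)$. If $h=w+1$, then $\gamma\ge\tau_w(hd-4)$.
\end{lemma}
\begin{proof}
Fix $K$ and take an instance of \MS{} with $K$ variables. If $h=w+1$, let its clauses have width at most $w$. Apply Lemma~\ref{le:encode}, the construction above, and Lemma~\ref{le:colors}. By Lemmas~\ref{le:matrix} and~\ref{le:hubs}, we obtain an equivalent \FCD{} instance.

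Including the transfer lists, there are $q'=O(q\log 2B)$ lists, and all matrix entries are $O(qB)$. Hence $\nu=O(q'm)$, $U=O(q'm^w)$, and $P=O(q'mqB)$. So
\[
n=O(\nu^3U^2P)\le B\cdot m^{O(w)}(q\log 2B)^{O(1)}.
\]
For fixed $K$, we have $q=K+\mu$, $m\le N\mu^{O(1)}$, $\log 2B=O(N\mu)$, and $B\le N^{K/D+3}\mu^{O(1)}$. Therefore $n$ and the time for the reduction are at most $N^{K/D+\kappa}\mu^{O(1)}$, where $\kappa=O(w)$ does not depend on $K$. By Lemma~\ref{le:rate}, the constant $\delta$ or $\tau_w$, respectively, is at most $\gamma/D+\gamma\kappa/K$. Let $K\to\infty$.
\end{proof}

We can now state our main results. They hold for both variants of \FCD, with the respective value of~$d$. The lower bounds are trivial when they are not positive.

\begin{theorem}\label{th:fvn}
For all $f\ge0$ and $c\ge1$, the exponent of \FCD{} with $c$ colors on graphs of feedback vertex number at most $f$ is at least $\delta((f+1)d-4)$ and at most $(f+1)d+2$.
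\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{pr:fvn}. For $f=0$, the lower bound follows from Theorem~\ref{th:star}(c), as $d\le c$. For $f\ge1$, apply Lemma~\ref{le:lower} with $h=w=f+1$.
\end{proof}

\begin{theorem}\label{th:tw}
For all $w\ge2$ and $c\ge1$, the exponent of \FCD{} with $c$ colors on graphs of treewidth at most $w$ is at least
\[
\max\bigl\{\delta(wd-4),\ \tau_w((w+1)d-4)\bigr\}
\]
and at most $\eta_wd+2$.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{pr:tw} with Lemma~\ref{le:lower} for $h=w$ and for $h=w+1$.
\end{proof}

\begin{corollary}\label{co:tw}
If $\delta>0$, then \FCD{} has no algorithm with running time $F(w,c)\,n^{o(wc)}$ for any function $F$. If $\tau_w=\eta_w/(w+1)$, then its exponent for treewidth $w\geq2$ lies between $\eta_wd-4$ and $\eta_wd+2$.
\end{corollary}

The instances in Case~3 of Lemma~\ref{le:colors} ask for $k$ connected parts of equal size. So the case $c=1$ gives the following.

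\begin{corollary}
For feedback vertex number $f$, the exponent of \textnormal{\textsc{Equitable Connected Partition}} lies between $\delta(f-3)$ and $f+3$.
\end{corollary}

\section{Conclusion}
Under CNF-SETH, the exponent of \FCD{} for feedback vertex number $f$ and $c$ colors is $(f+1)c$ up to an additive constant. In particular, treewidth and number of colors have to be multiplied. Moreover, a bound on the max leaf number does not make \FCD{} fixed-parameter tractable, even together with $|C|$ and $k$, unless $\mathrm{FPT}=\mathrm{W}[1]$.

Two gaps remain. We have not determined the additive constant. For treewidth $w\ge2$, CNF-SETH alone places the coefficient of $c$ only between $w$ and $\eta_w$, and our matching bound needs the assumption $\tau_w=\eta_w/(w+1)$. It would be interesting to remove this assumption, and to find the exponent for pathwidth. We did not consider the vertex cover number, the other parameter left open in~\cite{BKN}; see~\cite{BoK} for results on the closely related fair matching problem.

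\end{document}
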